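\documentclass[a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\begin{document}
\title{{\bf Curvature semipositivity of Narasimhan--Simha metrics via Gaussian weights}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We give a short proof of Tsuji's theorem that the Narasimhan--Simha metric of a flat projective family, whose general fiber has canonical singularities, is semipositively curved and extends over the degenerate fibers. The proof applies H\"ormander's estimate once, to the conjugate of a linear function on the base. It uses no extension theorem of Ohsawa--Takegoshi type, no Hodge theory and no positivity theorem for direct images.
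\end{abstract}
\tableofcontents

\section{Introduction}

Consider a flat projective morphism $f:X\longrightarrow S$ onto a connected complex manifold, and an integer $m\geq1$. On each fiber $X_s$, maximize $|\eta(x)|^2$ over the $m$-canonical forms $\eta$ with $\int_{X_s}|\eta|^{2/m}\leq1$. The reciprocal of the maximum is a metric $h_m$ on $mK_{X/S}$, which goes back to Narasimhan and Simha \cite{ns}. Its curvature is obviously semipositive along the fibers. Building on the Hodge theoretic work of Kawamata \cite{ka}, Tsuji \cite{t} stated that it is semipositive in all directions. Our aim is a simpler proof of this result.

\begin{theorem}\label{main}{\rm (\cite[Theorem 1.1]{t})}
Assume that the fibers of $f$ are connected and that the general one has at most canonical singularities. Write $S^\circ$ for the set of $s\in S$ such that $X_s$ is reduced with at most canonical singularities, and $X^\circ:=f^{-1}(S^\circ)$.

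Then the curvature current of $h_m$ is semipositive on $X^\circ$ and is the restriction of a closed positive current on $X$. Moreover $h_m$ extends over $X$ as a singular hermitian metric on $mK_{X/S}$ with semipositive curvature. $\square$
\end{theorem}
As in \cite{t}, it is understood that $H^0(X_s,mK_{X_s})\neq0$ for general $s$, since there is no metric otherwise.

Several other approaches are known. Berndtsson and P\u{a}un \cite{bp1} treated smooth families by means of Berndtsson's positivity theorems \cite{b1,b2}. The bound near the degenerate fibers was derived in \cite{bp2,pt} from an $L^{2/m}$ version of the Ohsawa--Takegoshi theorem. Following an observation of Guan and Zhou \cite{gz}, both steps can be deduced from the sharp form \cite{bl,gz} of that theorem; see \cite{cao,hps}. The non-sharp form suffices if one passes to fiber powers \cite{dwzz}. Very recently B.-Y. Chen \cite{ch} gave a very short proof of the sharp form for hyperplane sections of pseudoconvex domains, by a descending induction over a sequence of weights. The shortest earlier route we know therefore has three stages: prove sharp $L^2$ extension with singular weights, pass from $L^2$ to $L^{2/m}$, and apply the result to an extremal form on a fiber.

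Here the first two stages are replaced by one inequality. Let $t$ denote local coordinates on $S$. We pose the extremal problem on the \emph{total space}, with the weight $e^{-|t|^2}$, and let $\kappa(x)$ be the largest possible value of $|\eta(x)|^{2/m}$. If $\eta$ is extremal at $x_0$, we show that
\[
\kappa(x)\ \geq\ |\eta(x)|^{2/m}\,\bigl(1+|t(x)-t(x_0)|^2\bigr).
\]
Equality holds at $x_0$, and it follows that $\log\kappa-|t|^2$ is plurisubharmonic. When the Gaussian is made narrower, these functions, suitably normalized, converge to the weight of $h_m^{1/m}$. They are defined on the degenerate fibers too, so the extension comes from the maximum principle. No cut-off function, regularization of weights or iteration occurs, and all values of $m$ are handled at once.

Several ingredients are borrowed.
\begin{itemize}
\item Tsuji \cite[Section 5.2]{t} approximates fiberwise $L^2$ Bergman kernels by kernels of thin tubes, and uses the approximants to extend the metric. He takes their plurisubharmonicity from \cite{b1}.
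\item The use of $|\eta|^{2/m-2}$ as an $L^2$ weight, together with H\"older's inequality, comes from \cite{bp1,bp2}. The orthogonality property of $L^p$ extremal functions is familiar; cf.\ \cite{cz}.
\item Obtaining positivity from H\"ormander's bound for a minimal solution is Berndtsson's method \cite{b2}, modelled on Brascamp and Lieb \cite{brl}. That bound is combined with weights concentrating on the base in \cite{dnwz}, and the $\bar\partial$-equation solved by a conjugate coordinate is also used in \cite{ch}.
\end{itemize}
Related lower bounds for $L^2$ Bergman metrics appear in \cite{bd}. What we believe to be new is the direct proof of the displayed inequality and its use in place of an extension theorem.

Section 2 recalls the standard facts that we quote, and Section 3 contains the proof. We work over $\mathbb C$, abbreviate plurisubharmonic to psh, and count the constant $-\infty$ as psh.

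\section{Preliminaries}

\subsection{Canonical singularities}\label{can}

Let $V$ be a normal projective variety with $K_V$ $\mathbb Q$-Cartier. Its $m$-canonical forms are those of $V_{\rm reg}$. If $V$ has canonical singularities, that is, if all discrepancies are nonnegative, these forms stay holomorphic on any resolution $\tilde V\longrightarrow V$. Hence
\[
H^0(V_{\rm reg},mK_{V_{\rm reg}})=H^0(\tilde V,mK_{\tilde V})\qquad(m\geq1).
\]
We need no deeper property of canonical singularities.

\subsection{Singular hermitian metrics}\label{sing}

A metric $h=1/K$ on $mK_{X/S}$ has the local weights $\varphi=\log(K/|\Omega|^{2m/r})$, where $r\geq1$ and $\Omega$ is a local generator of ${\cal O}_X(rK_{X/S})$. At a singular point of $X$ this sheaf means the double dual of $(\omega_X\otimes f^*\omega_S^{-1})^{\otimes r}$, and weights are defined whenever it is invertible. The curvature current is $\ddb\varphi$; it does not depend on the values of $h$ on a null set. As in \cite[Section 2]{t}, $h$ is a singular hermitian metric with semipositive curvature if its weights, pulled back to the normalization, agree almost everywhere with locally integrable psh functions.

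We use three classical theorems on removable singularities \cite{d2,gr}.
\begin{enumerate}
\item[(R1)] On a manifold, a holomorphic function given outside a nowhere dense analytic set extends across it if it is locally $L^2$ near that set.
\item[(R2)] The same holds for a psh function which is locally bounded above near the set.
\item[(R3)] On a normal space, psh functions extend across analytic sets of codimension at least $2$.
\end{enumerate}
We also recall a standard test for plurisubharmonicity.

\begin{lemma}\label{support}
Let $\psi$ be an upper semicontinuous function with values in $[-\infty,\infty)$ on an open set of $\mathbb C^N$. Suppose that near each $x_0$ with $\psi(x_0)>-\infty$ there is a smooth function $\chi\leq\psi$ with $\chi(x_0)=\psi(x_0)$ and $\ddb\chi(x_0)\geq0$. Then $\psi$ is psh. $\square$
\end{lemma}
{\bf Proof of Lemma \ref{support}}.
Take a closed disc in a complex line with coordinate $\zeta$, a polynomial $P(\zeta)$ and $\varepsilon>0$. The function $\psi-{\rm Re}\,P+\varepsilon|\zeta|^2$ has no finite maximum inside the disc, because at such a point $\chi-{\rm Re}\,P+\varepsilon|\zeta|^2$ would have a local maximum and positive Laplacian. Letting $\varepsilon\to0$, we find that $\psi\leq{\rm Re}\,P$ holds on the disc as soon as it holds on the boundary. This characterizes subharmonic functions. $\square$

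\subsection{H\"ormander's estimate}

For a smooth positive volume form $\mu$, written $e^{-\phi}dV$ in local coordinates, put ${\rm Ric}\,\mu:=\ddb\phi$. Throughout, $dV$ is Lebesgue measure.

\begin{theorem}\label{hor}{\rm (\cite{h}, \cite[Th\'eor\`eme 4.1]{d1})}
Let $M$ be a Stein manifold and $\mu$ a smooth positive volume form of total mass $1$ with ${\rm Ric}\,\mu\geq0$. Let $\alpha$ be a smooth $\bar\partial$-closed $(0,1)$-form such that $\sqrt{-1}\,\bar\alpha\wedge\alpha\leq c\,{\rm Ric}\,\mu$ for a constant $c\geq0$. Then $\bar\partial v=\alpha$ has a solution with $\int_M|v|^2d\mu\leq c$. $\square$
\end{theorem}
This is the basic $L^2$ estimate for $(\dim M,1)$-forms with values in $-K_M$, on which $\mu$ is a smooth metric of curvature ${\rm Ric}\,\mu$; see also \cite[Chapter VIII, Theorem 6.1]{d2}. Recall that the complement of a hypersurface in a Stein manifold is Stein.

\section{Narasimhan--Simha metrics}

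\subsection{Weighted Narasimhan--Simha potentials}

An $m$-canonical form $\eta=u\,(dz)^{\otimes m}$ on a complex manifold $Y$ determines the volume form $|\eta|^{2/m}:=|u|^{2/m}dV(z)$. In a chart we identify volume forms with their densities. For a positive continuous function $w$ on $Y$, set
\[
k(Y,w)(x):=\sup\Bigl\{|\eta(x)|^{2/m}\ ;\ \eta\in H^0(Y,mK_Y),\ \int_Yw\,|\eta|^{2/m}\leq1\Bigr\}.
\]
The competing forms are locally uniformly bounded, by the submean value inequality for $|u|^{2/m}$. By Montel's theorem and Fatou's lemma they form a compact family. So $k(Y,w)$ is finite and continuous, and the supremum is attained. By homogeneity,
\begin{equation}\label{basic}
|\eta(x)|^{2/m}\ \leq\ k(Y,w)(x)\int_Yw\,|\eta|^{2/m}
\end{equation}
whenever the integral is finite. If $k(Y,w)(x)>0$, a form attaining the supremum has integral $1$, and we call it {\bf extremal} at $x$.

For a projective variety $V$ with canonical singularities, the {\bf Narasimhan--Simha potential} is $K_m:=k(V_{\rm reg},1)^m$, and $h_m:=1/K_m$. (The normalization in \cite{t} differs by a constant factor.) By Section \ref{can}, $K_m$ can be computed on any resolution of $V$. For a family, it is defined fiber by fiber.

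\subsection{Potentials with a Gaussian weight}

In this subsection and the next, $B\subset\mathbb C^d$ is an open ball of finite radius, $Y$ is a connected closed submanifold of $B\times\mathbb P^N$, and $t:Y\longrightarrow B$ is the projection. We write $\langle a,b\rangle=\sum a_j\bar b_j$.

\begin{proposition}\label{key}
Let $\kappa:=k(Y,e^{-|t|^2})$. Then $\log\kappa-|t|^2$ is psh in every chart of $Y$. $\square$
\end{proposition}
{\bf Proof of Proposition \ref{key}}.
Fix $x_0$ with $\kappa(x_0)>0$. Put $a:=t(x_0)$ and let $\eta$ be extremal at $x_0$. Remove from $Y$ the zero divisor of $\eta$ and a hyperplane section missing $x_0$. What remains is a Stein manifold $M$ containing $x_0$. On $M$,
\[
\mu:=e^{-|t|^2}|\eta|^{2/m}
\]
is a smooth positive volume form of mass $1$, and ${\rm Ric}\,\mu=\ddb|t|^2$. Let $A$ be the space of holomorphic functions on $M$ that belong to $L^2(\mu)$.

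We first show that
\begin{equation}\label{mean}
\int_Mg\,d\mu=0\qquad\mbox{for all $g\in A$ with $g(x_0)=0$.}
\end{equation}
Near any point of $Y$ the coefficient $u$ of $\eta$ satisfies $|gu|^2\leq C|g|^2|u|^{2/m}$, since $2/m\leq2$. So $g\eta$ is holomorphic on $Y$ by (R1). For $c\in\mathbb C$ the form $(1+cg)\eta$ equals $\eta$ at $x_0$. Hence (\ref{basic}) and H\"older's inequality give
\[
1\ \leq\ \Bigl(\int_M|1+cg|^{2/m}d\mu\Bigr)^m\ \leq\ \int_M|1+cg|^2d\mu .
\]
The last integral equals $1$ at $c=0$. Its first order term in $c$ must therefore vanish, which is (\ref{mean}).

Now let $b\in\mathbb C^d$ and $\ell:=\langle t-a,b\rangle$. This function is holomorphic, bounded, and zero at $x_0$. By (\ref{mean}), $\int_M\ell g\,d\mu=0$ for \emph{every} $g\in A$. Thus $\bar\ell$ is orthogonal to $A$, so it is the solution of $\bar\partial v=d\bar\ell$ of least norm in $L^2(\mu)$. By the Cauchy--Schwarz inequality, $\sqrt{-1}\,d\ell\wedge d\bar\ell\leq|b|^2\,{\rm Ric}\,\mu$. Theorem \ref{hor} then gives $\int_M|\ell|^2d\mu\leq|b|^2$. As $\int_M\ell\,d\mu=0$, we obtain
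\[
\int_Ye^{-|t|^2}\,\bigl|(1+\ell)^m\eta\bigr|^{2/m}=\int_M|1+\ell|^2d\mu\ \leq\ 1+|b|^2 .
\]
Given $x\in Y$, choose $b=t(x)-a$, so that $\ell(x)=|b|^2$. Applying (\ref{basic}) to $(1+\ell)^m\eta$ and dividing by $1+|b|^2$, we get
\begin{equation}\label{touch}
\kappa(x)\ \geq\ |\eta(x)|^{2/m}\bigl(1+|t(x)-a|^2\bigr).
\end{equation}
So $\log\kappa-|t|^2$ is bounded below near $x_0$ by the smooth function
\[
\chi:=\log|\eta|^{2/m}+\log(1+|t-a|^2)-|t|^2,
\]
with equality at $x_0$. The first term of $\chi$ is pluriharmonic, and the Levi forms of the other two cancel at $x_0$. Lemma \ref{support} concludes the proof. $\square$

\subsection{Concentration on the fibers of a family}

We identify $K_{Y/B}$ with $K_Y$ by means of $dt_1\wedge\cdots\wedge dt_d$. Suppose that $t$ is surjective and that there is a nowhere dense analytic set $Z\subset B$ with the following properties.
\begin{enumerate}
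\item[(a)] Over $B\setminus Z$ the map $t$ is a submersion, and $\dim H^0(Y_s,mK_{Y_s})$ is a positive constant.
\item[(b)] For $s\notin Z$, each element of $H^0(Y_s,mK_{Y_s})$ is the restriction $\eta_s$ of some $\eta\in H^0(Y,mK_Y)$ with $\int_Y|\eta|^{2/m}<\infty$.
\end{enumerate}
No estimate is required in (b), which will follow from coherence. On $Y':=t^{-1}(B\setminus Z)$ define $k$ by $k|_{Y_s}:=k(Y_s,1)$.

\begin{proposition}\label{limit}
In every chart of $Y$, the function $\log k$ is the restriction to $Y'$ of a psh function. $\square$
\end{proposition}
{\bf Proof of Proposition \ref{limit}}.
For $\lambda\geq1$ let $\gamma_\lambda(s):=(\lambda/\pi)^de^{-\lambda|s|^2}$, a probability density on $\mathbb C^d$. Put
\[
k_\lambda(x):=k\bigl(Y,\gamma_\lambda(t-a)\bigr)(x),\qquad\mbox{where }a=t(x).
\]
We have $e^{-\lambda|t-a|^2}=e^{\lambda|a|^2}e^{-\lambda|t|^2}|e^{\lambda\langle t-a,a\rangle}|^2$. The substitution $\eta\mapsto e^{m\lambda\langle t-a,a\rangle}\eta$ preserves $\eta(x)$, and so
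\[
k_\lambda=(\pi/\lambda)^d\,e^{-\lambda|t|^2}\,k(Y,e^{-\lambda|t|^2}).
\]
By Proposition \ref{key}, applied to $\sqrt\lambda\,t$, the function $\log k_\lambda$ is psh in every chart of $Y$.

We compare $k_\lambda$ with $k$ on $Y'$. Write $N_\eta(s):=\int_{Y_s}|\eta_s|^{2/m}$ for $s\notin Z$. By (a) and (b), over a neighborhood of any point of $B\setminus Z$ there are forms $\eta^1,\dots,\eta^q$ which restrict to a basis on each fiber. There $k(x)$ is the maximum of $|\eta(x)|^{2/m}/N_\eta(t(x))$ over $\eta=\sum c_j\eta^j$ with $|c|=1$. The denominator is positive and continuous in $(c,x)$, because $t$ is a proper submersion. Hence $k$ is continuous on $Y'$. Fubini's theorem gives
\begin{equation}\label{fub}
\int_Y\gamma_\lambda(t-a)\,|\eta|^{2/m}=\int_B\gamma_\lambda(s-a)\,N_\eta(s)\,dV(s).
\end{equation}

Let $x\in Y'$ and $a=t(x)$. If $k(x)>0$, use (b) to choose $\eta$ such that $\eta_a$ is extremal at $x$. Then $N_\eta$ is integrable on $B$ and continuous at $a$, so (\ref{fub}) tends to $N_\eta(a)=1$ as $\lambda\to\infty$. By (\ref{basic}), $\liminf k_\lambda(x)\geq k(x)$. This is trivially true if $k(x)=0$.

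For the opposite bound take coordinates $(t,z)$ around $x=(a,z)$ and a small $\delta>0$. The number $p_\lambda:=\int_{|s|<\delta}\gamma_\lambda\,dV$ increases to $1$ with $\lambda$. Since $\gamma_\lambda$ is radial, the submean value inequality in $s$ and (\ref{basic}) on $Y_s$ give, for every $\eta$,
\begin{align*}
p_\lambda\,|\eta(a,z)|^{2/m}&\leq\int_{|s-a|<\delta}\gamma_\lambda(s-a)\,|\eta(s,z)|^{2/m}\,dV(s)\\
&\leq\sup_{|s-a|\leq\delta}k(s,z)\cdot\int_B\gamma_\lambda(s-a)\,N_\eta(s)\,dV(s).
\end{align*}
By (\ref{fub}) this says that $k_\lambda(a,z)\leq p_\lambda^{-1}\sup_{|s-a|\leq\delta}k(s,z)$. Thus the $k_\lambda$ are locally uniformly bounded on $Y'$. Letting $\lambda\to\infty$ and then $\delta\to0$, we conclude that $k_\lambda\to k$ pointwise on $Y'$. By Fatou's lemma $\log k$ inherits the submean value inequality, so it is psh on $Y'$.

Finally, $Y\setminus Y'$ is a nowhere dense analytic set. Each of its points is therefore the center of a closed coordinate polydisc $\bar\Delta\times\bar\Delta'$, with $\Delta$ one-dimensional, such that $\partial\Delta\times\bar\Delta'\subset Y'$. The $k_\lambda$ are uniformly bounded on this compact subset of $Y'$, hence on the whole polydisc by the maximum principle. Their limit $k$ obeys the same bound, and (R2) applies. $\square$

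\subsection{Proof of Theorem \ref{main}}

Since $f$ is flat with reduced general fiber, $X$ is reduced and each of its components dominates $S$. Let $\rho:Y\longrightarrow X$ be a resolution as given by Hironaka's theorem: it is an isomorphism over $X_{\rm reg}$ and is projective over relatively compact open sets. Put $t:=f\circ\rho$.

By Grauert's direct image theorem, $F:=t_*{\cal O}_Y(mK_{Y/S})$ is coherent. By generic smoothness and generic base change, there is a nowhere dense analytic set $Z\subset S$ outside of which
\begin{itemize}
\item $t$ is a submersion, $X_s$ has canonical singularities, and $Y_s\longrightarrow X_s$ is a resolution;
\item $F$ is locally free with fibers $H^0(Y_s,mK_{Y_s})$.
\end{itemize}
Any point of $S$ is the center of a coordinate ball $B$ such that $t^{-1}(B)$ is a closed submanifold of some $B\times\mathbb P^N$ and $F|_B$ is generated by finitely many sections defined near $\bar B$. Then (a) and (b) hold over $B$. Also $t^{-1}(B)$ is connected, because each of its components maps onto $B$ and the general fiber is connected.

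By Proposition \ref{limit}, $k^{-m}$ extends to a metric with psh weights on $mK_{Y/S}$ over each $t^{-1}(B)$. These extensions glue, since psh functions that agree almost everywhere are equal. The weights are not identically $-\infty$, by (a). By Section \ref{can}, $K_m=k^m$ on $X_{\rm reg}\setminus f^{-1}(Z)$, a set of full measure. This proves all the assertions on $X_{\rm reg}$.

It remains to consider the singular points of $X$. The current $\rho_*(m\ddb\log k)$ is closed and positive on $X$, and it equals the curvature of $h_m$ on $X^\circ\cap X_{\rm reg}$. Along $X^\circ$ the space $X$ is normal, being flat over a manifold with normal fibers. Its singular set has codimension at least $2$ there, so the weights of $h_m$ extend across it by (R3). Closed positive $(1,1)$-currents have no mass on such a set. The two currents therefore agree on $X^\circ$.

To extend the metric over all of $X$, let $\Omega$ be any local generator as in Section \ref{sing} and let $\nu:\tilde X\longrightarrow X$ be the normalization. The induced map $Y\longrightarrow\tilde X$ is an isomorphism over an open set $W$ whose complement is analytic of codimension at least $2$. Let $e$ be a local generator of $K_{W/S}$. The trace map $\nu_*\omega_{\tilde X}\longrightarrow\omega_X$ is the identity on $X_{\rm reg}$, so $e^{\otimes r}=g\,\nu^*\Omega$ with $g\not\equiv0$ holomorphic. (If $X$ is normal, $g$ is a unit.) Hence
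\[
\log\frac{k^m}{|\nu^*\Omega|^{2m/r}}=\log\frac{k^m}{|e|^{2m}}+\frac mr\log|g|^2
\]
is psh on $W$. By (R3) it extends across $\tilde X\setminus W$ as a psh function. Theorem \ref{main} follows. $\square$

\begin{remark}
Theorem \ref{main} concerns currents, so the values of $K_m$ over the null set $S^\circ\cap Z$ play no role in it. This is why we did not need the invariance of plurigenera. In \cite[Lemma 3.1]{t} that result serves to obtain the continuity of $K_m$ on $X^\circ$, a separate statement which is neither used nor reproved here. At every point of continuity, $\log K_m$ equals the psh weight constructed above, because a psh function coincides with its essential upper limit. $\square$
\end{remark}

\end{document}
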